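\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\U}{\mathbf U}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\V}{\mathbf V}
\newcommand{\m}{\mathbf m}
\newcommand{\B}{\mathbf B}
\newcommand{\vv}{\mathbf v}
\newcommand{\Sg}{\bm\Sigma}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\Bf}{\mathsf B}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}

\begin{document}

\title[PCP schemes for general relativistic magnetohydrodynamics]
{Physical-constraints-preserving constrained transport schemes of arbitrary order for general relativistic magnetohydrodynamics}
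\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs provably physical-constraints-preserving (PCP) schemes for three-dimensional general relativistic magnetohydrodynamics, with an arbitrary smooth time-dependent metric and a general equation of state. The schemes are explicit, have the constrained transport form on a uniform coordinate mesh, and contain no Godunov--Powell term. For all admissible data they keep density and pressure positive, the velocity subluminal and the discrete magnetic divergence zero, and they satisfy fully discrete entropy inequalities. The CFL condition involves only the light cone. The energy equation carries a nonnegative remainder whose total over the whole computation is $O(\Delta x)$, uniformly in the Lorentz factor and the magnetization. It vanishes for a constant metric and wherever the gas is not too cold, and an example shows that some correction of the usual source term is unavoidable. Any constrained transport scheme can be made PCP in this way by one pass of a local limiter. For every order we give a choice that converges at that order to smooth solutions, with the limiter included.
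\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the design of physical-constraints-preserving (PCP) schemes for ideal general relativistic magnetohydrodynamics (GRMHD). On $[0,t_{\rm f}]\times\mathbb T^3$, with points $X=(t,x)$, let
\[
g=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)
\]
be a given smooth metric with $\alpha>0$ and $(\gamma_{ij})$ positive definite. Write $\omega=\sqrt{-\det g}$, and $\Gamma^\kappa_{\mu\nu}$ for the Christoffel symbols. Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. The GRMHD equations are
\begin{equation}\label{eq:cov}
\partial_\mu(\omega\rho u^\mu)=0,\qquad
\partial_\mu(\omega M^{\mu\nu})=0,\qquad
\partial_\mu(\omega T^\mu{}_\nu)=\omega T^\mu{}_\kappa\Gamma^\kappa_{\mu\nu}
=\tfrac12\omega T^{\mu\kappa}\partial_\nu g_{\mu\kappa},
\end{equation}
where
\[
M^{\mu\nu}=u^\mu b^\nu-b^\mu u^\nu,\qquad
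T^{\mu\nu}=(\rho h+b^2)u^\mu u^\nu+\big(p+\tfrac12b^2\big)g^{\mu\nu}-b^\mu b^\nu .
\]
Here $\rho$, $p$, $h$ are the rest-mass density, pressure and specific enthalpy, related by an equation of state (EOS). The four-velocity $u$ is a future unit timelike vector, the magnetic four-vector $b$ is orthogonal to $u$, and $b^2=b_\mu b^\mu$. In the conservative variables
\[
\U=(D,\m,\B,H)^\top=\omega\big(\rho u^0,\ T^0{}_i,\ M^{0i},\ -T^0{}_0\big)^\top
\]
the system reads
\begin{equation}\label{eq:bal}
\partial_t\U+\partial_i\F^i(X,\U)=\Sg(X,\U),\qquad \partial_iB^i=0 .
\end{equation}
A scheme is called PCP if its solution always stays in the admissible state set
\[
\G(X)=\{\U:\ \U\text{ arises at $X$ from some }\rho>0,\ p>0,\ u,\ b\text{ as above}\}.
\]
Outside this set the fluxes are undefined.

Simulations of black hole accretion and neutron star mergers regularly leave $\G$ in strongly magnetized or very fast regions. Most codes keep the magnetic field divergence-free by constrained transport (CT) \cite{EH}. They deal with inadmissible states by floors \cite{HARM}, by an auxiliary entropy equation \cite{Noble}, by positive reconstructions \cite{Deppe}, or by reverting to low-order fluxes; see \cite{TBC} for a recent account. To our knowledge, no multidimensional GRMHD scheme, even of first order, has been proved PCP without a reset of the state whose size is uncontrolled.

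The rigorous theory for magnetized flows has been confined to flat spacetime. Wu and Tang \cite{WT17,WT18} characterized $\G$, proved its convexity, and found generalized Lax--Friedrichs (LxF) splitting properties. They showed that the PCP property of conservative schemes depends on a discrete divergence-free (DDF) condition, and they asked in \cite[Section 3]{WT18} for a limiter compatible with that condition. Wu and Shu \cite{WS21} obtained high-order PCP schemes by adding a nonconservative source term of Godunov--Powell type. For nonrelativistic MHD, positivity and a global divergence constraint have been combined, for instance by an operator splitting with an implicit magnetic step \cite{DNT,PW}. Fully discrete entropy inequalities for high-order schemes were recently proved for special relativistic hydrodynamics \cite{XW} and, with the Godunov--Powell term, for nonrelativistic MHD \cite{CWY}. For minimum entropy principles without a magnetic field see \cite{Wu21,CWX}.

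In curved spacetime the set $\G(X)$ changes from point to point, so convexity alone says little about an average of neighboring states. For unmagnetized flows, Wu \cite{Wu17} removed this difficulty by a linear change of variables, at the price of additional source terms and a state-dependent time step. With a magnetic field, such a change of variables destroys the curl form of the induction equation, on which the DDF condition rests.

The aim of this paper is to solve the problem for GRMHD on uniform coordinate meshes. Let $c$ bound the coordinate speed of light, let $3c\dt/\dx<1$, and let $\dx$ be small enough to resolve the metric. Starting from the fluxes of \emph{any} CT scheme, we construct an explicit local scheme with the following properties.
\begin{enumerate}
\item It is PCP for all admissible data, has the CT form, and conserves mass and magnetic flux exactly (Theorem \ref{thm:main}).
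\item Momentum and energy are updated by flux differences and the usual geometric source. The only further term is a remainder in the energy, at most $C\dx^2$ times the local energy per step and $O(\dx)$ in total. The constant is independent of the states and of the EOS. The remainder vanishes for a constant metric and wherever the gas is not too cold (Theorem \ref{thm:first}). Some correction of this kind is necessary (Proposition \ref{prop:no}).
\item It satisfies a local minimum entropy principle and a family of discrete entropy inequalities, for a quantity within $O(\varepsilon)$ of the specific entropy. The parameter $\varepsilon\ge0$ is free. With $\varepsilon\to0$, its strong limits are entropy solutions (Theorems \ref{thm:main} and \ref{thm:LW}).
\item With $\varepsilon=\dx^{1/3}$ and suitable fluxes, it converges to smooth solutions at any prescribed order, under a CFL condition that is again independent of the solution (Theorem \ref{thm:order}).
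\end{enumerate}
For the Minkowski metric the scheme is exactly conservative. It thus provides, on Cartesian meshes, the combination of the DDF condition with PCP limiting that was sought in \cite{WT18}, by limiting fluxes rather than polynomials.

The main new ingredient is a generalized LxF splitting property in curved spacetime (Theorem \ref{thm:split}). The split parts of the four-momentum are parallel transported, while those of the magnetic flux are not. The resulting mismatch is offset by an explicit term, which is conservative because the connection has no torsion. Several other ingredients are borrowed. These are staggered central schemes \cite{JT,AT}, flux correction \cite{Zalesak} and its use for electromotive forces \cite{DeVore,TBC}, convex limiting \cite{GNPT}, the description of $\G$ by supporting hyperplanes \cite{WT17,GQL}, and Strang's convergence argument \cite{Strang}.

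Section \ref{sec:G} studies the admissible state set. Section \ref{sec:scheme} constructs and analyzes the schemes, Section \ref{sec:conv} treats their convergence, and Section \ref{sec:con} contains concluding remarks.

\section{Properties of admissible state set in curved spacetime}\label{sec:G}

This section derives the convexity and splitting properties of $\G$ from one covariant inequality. In Sections \ref{sec:G} and \ref{sec:scheme}, the constants $C$ and those implied by $O(\cdot)$ depend only on $g$, $t_{\rm f}$ and the fixed ratio $\lambda=\dt/\dx$.

\subsection{Equation of state}

Let $s$ be the specific entropy and $\theta$ the temperature. The EOS is a smooth function $h(p,s)$ on $(0,\infty)\times\R$, with $h_p=1/\rho$ and $h_s=\theta$. We assume that
\begin{equation}\label{eq:EOS}
h>1,\qquad h_p>0,\qquad h_s>0,\qquad h_{ss}>0,\qquad (h^2)_{pp}<0,
\end{equation}
and that $\rho(\cdot,s)$ maps $(0,\infty)$ onto itself. The fourth condition says that the specific heat is positive. The fifth says that the sound speed, given by $c_s^2=-h_p^2/(hh_{pp})$, lies in $(0,1)$. The ideal gas with adiabatic index $\hat\gamma\in(1,2]$ is the example $h=1+a^{-1}(pe^s)^a$, $a=1-1/\hat\gamma$, for which $\rho\theta=p$.

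Concavity of $h^2$ in $p$ gives $1\le h^2-2hp/\rho$. Hence the internal energy $h-1-p/\rho$ is positive, and $2p\le\rho h$.

A \emph{state} at $X$ is a tuple $(p,s,u,b)$. Its stress-energy tensor splits as $T=T_{\rm f}+\Theta[M]$, where
\[
T_{\rm f}^{\mu\nu}=\rho hu^\mu u^\nu+pg^{\mu\nu},\qquad
\Theta[M]^{\mu\nu}=M^{\mu\kappa}M^\nu{}_\kappa-\tfrac14g^{\mu\nu}M^{\kappa\sigma}M_{\kappa\sigma}.
\]
The Maxwell tensor $\Theta[M]$ makes sense for every antisymmetric $M$. If $M^{0i}=\mathcal B_i$ and $M^{ij}=-\epsilon_{ijl}\mathcal E_l$ in an orthonormal frame, then
\begin{equation}\label{eq:frame}
\Theta^{00}=\tfrac12(|\mathcal E|^2+|\mathcal B|^2),\qquad \Theta^{0i}=(\mathcal E\times\mathcal B)_i .
\end{equation}

Put $P_\nu=\omega T^0{}_\nu$, so that $P=(-H,\m)$. Let $\mathsf n=(1,-\beta^i)/\alpha$ be the unit normal of the time slices, and let
\[
E=-P\cdot\mathsf n=(H+\beta^im_i)/\alpha
\]
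be the densitized energy measured by the normal observer. In the frame of this observer, with Lorentz factor $W$, one has $T_{\rm f}^{00}=\rho hW^2-p\ge\frac12\rho hW^2$. Together with \eqref{eq:frame}, this shows that all states satisfy
\begin{equation}\label{eq:dom}
|\rho u|+p+b^2+|M|^2+|T|+|P|\le CE ,
\end{equation}
where $|\cdot|$ is the Euclidean norm of the coordinate components.

\subsection{A covariant inequality}

Call a covector $n$ \emph{positive} if $n\cdot z>0$ for all nonzero future causal vectors $z$. In a suitable orthonormal frame it has the form $(n_0,0,0,0)$ with $n_0>0$. We use the contractions
\[
T(n,z)=-n_\mu T^\mu{}_\nu z^\nu,\qquad (nM)^\nu=n_\mu M^{\mu\nu},\qquad (Mz)_\mu=M_{\mu\nu}z^\nu .
\]
A star marks a second state at the same point. Note that $(M^*u^*)_\mu=b^*_\mu$.

\begin{lemma}\label{lem:fluid}
For any two states and any positive covector $n$,
\[
T_{\rm f}(n,u^*)\ge\big(h^*+\theta^*(s-s^*)\big)\rho\,n\cdot u-p^*\,n\cdot u^* .
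\]
\end{lemma}

\begin{proof}
Put $a=h^*+\theta^*(s-s^*)$ and $\Upsilon=-g(u,u^*)\ge1$. We must show that $J=\rho(h\Upsilon-a)u-(p-p^*)u^*$ is future causal or zero. Convexity of $h$ in $s$ and concavity of $h^2$ in $p$ give
\[
a\le h(p^*,s)\le\sqrt{h^2+2h(p^*-p)/\rho}=:\zeta h .
\]
Since $p-p^*=\frac12\rho h(1-\zeta^2)$, we have
\[
J=\rho(\zeta h-a)u+\tfrac12\rho hJ_0,\qquad J_0=2(\Upsilon-\zeta)u-(1-\zeta^2)u^* .
\]
Expanding the products gives
\[
-g(J_0,J_0)=(2\zeta\Upsilon-1-\zeta^2)^2\ge0,\qquad -g(J_0,u)=\Upsilon(1+\zeta^2)-2\zeta\ge0 .
\]
Thus $J_0$ is future causal or zero, and so is $J$.
\end{proof}

\begin{lemma}\label{lem:maxwell}
Let $M$ be any antisymmetric tensor and $n$ a positive covector.
\begin{enumerate}
\item[(i)] If $z$ is a multiple of $u^*$, then
\[
\Theta[M](n,z)=\Theta[M-M^*](n,z)+(nM)\cdot(M^*z)-\tfrac12b^{*2}\,n\cdot z .
\]
\item[(ii)] If $z\neq0$ is future causal, then $\Theta[M](n,z)\ge n_0|Mz|^2/(4z^0)$, where the components are taken in an orthonormal frame with $n=(n_0,0,0,0)$.
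\end{enumerate}
\end{lemma}

\begin{proof}
(i) By linearity take $z=u^*$. The part of $\Theta[M-M^*]^\mu{}_\nu$ that is bilinear in $M$ and $M^*$ is
\[
-M^{\mu\kappa}M^*_{\nu\kappa}-M^{*\mu\kappa}M_{\nu\kappa}+\tfrac12\delta^\mu_\nu M^{*\kappa\sigma}M_{\kappa\sigma}.
\]
After contraction with $u^{*\nu}$, the last two terms become $\mp u^{*\mu}M_{\nu\kappa}u^{*\nu}b^{*\kappa}$ and cancel. The first contributes $-(nM)\cdot(M^*u^*)$ to $\Theta[M-M^*](n,u^*)$. Finally $\Theta[M^*](n,u^*)=\frac12b^{*2}n\cdot u^*$.

(ii) By scaling take $n_0=1$ and $z=(1,\vv)$ with $|\vv|\le1$. Then $Mz=(-\vv\cdot\mathbf w,\mathbf w)$ with $\mathbf w=\mathcal B-\vv\times\mathcal E$. By \eqref{eq:frame},
\[
2\Theta[M](n,z)=|\mathcal E|^2+|\mathcal B|^2-2\vv\cdot(\mathcal E\times\mathcal B)
=|\mathbf w|^2+|\mathcal E|^2-|\vv\times\mathcal E|^2\ge|\mathbf w|^2\ge\tfrac12|Mz|^2 .\qedhere
\]
\end{proof}

Adding the two lemmas gives the following inequality. The case of equality is checked by substitution.

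\begin{theorem}\label{thm:J}
For any two states at the same point and any positive covector $n$,
\begin{equation}\label{eq:J}
n\cdot\mathcal J:=T(n,u^*)-\big(h^*+\theta^*(s-s^*)\big)\rho\,n\cdot u-(nM)^\nu b^*_\nu+\big(p^*+\tfrac12b^{*2}\big)n\cdot u^*\ge0,
\end{equation}
with equality when the states coincide.
\end{theorem}

\begin{remark}
For the Minkowski metric and the ideal gas, the limit $p^*\to0$ of \eqref{eq:J} is the key inequality of \cite{WT17} and \cite[Lemma 2.4]{WT18}. The vector $\mathcal J/\theta^*$ is a relative entropy current. The connection between the causal character of such currents and thermodynamic stability is discussed in \cite{GAH}.
\end{remark}

\subsection{Convexity and equivalent definition}

\begin{lemma}\label{lem:param}
At each point $X$, the map from states to $(D,\m,\B,s)$ is a diffeomorphism onto $(0,\infty)\times\R^3\times\R^3\times\R$.
\end{lemma}

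\begin{proof}
Work in an orthonormal frame of the normal observer, and divide the densities by $\sqrt{\det\gamma}$. For a given velocity $\vv$, the field $\B$ determines $b$, and $\rho=D/W$. It remains to solve, for fixed $(D,\B,s)$,
\[
\m=DhW\vv+|\B|^2\vv-(\vv\cdot\B)\B,\qquad|\vv|<1 .
\]
The Jacobian of the right side with respect to $\vv$ is
\[
DhW\big(I+(1-c_s^2)W^2\,\vv\otimes\vv\big)+|\B|^2I-\B\otimes\B ,
\]
which is positive definite. So the map is an injective local diffeomorphism of the unit ball. It is proper, because $\m\cdot\vv\ge DW|\vv|^2$, and hence it is onto.
\end{proof}

Consequently $H$ is a smooth function $\HH(X;D,\m,\B,S)$, where $S=Ds$.

\begin{theorem}[Equivalent definition]\label{thm:convex}
The function $\HH(X;\cdot)$ is convex, and $\partial_S\HH=\theta/u^0>0$. Each $\U\in\G(X)$ comes from exactly one state, and for every $s_0\in\R$
\begin{equation}\label{eq:equiv}
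\U\in\G(X)\ \text{and}\ s(\U)\ge s_0\quad\Longleftrightarrow\quad D>0\ \text{and}\ H\ge\HH(X;D,\m,\B,Ds_0).
\end{equation}
\end{theorem}

\begin{proof}
Take $n=\omega\,dt$ in \eqref{eq:J} and divide by $u^{*0}$. This gives
\[
\HH(X;D,\m,\B,S)\ge\frac{(h^*-\theta^*s^*)D+u^{*i}m_i+b^*_iB^i+\theta^*S}{u^{*0}}-\omega\big(p^*+\tfrac12b^{*2}\big),
\]
with equality at the starred state. So $\HH$ has a supporting affine function at every point, which proves convexity and the formula for $\partial_S\HH$. As a function of $S$, $\HH$ is strictly increasing and convex, and therefore tends to $+\infty$. The remaining assertions follow.
\end{proof}

In particular $\G(X)$ is open and the state depends smoothly on $(X,\U)$. The next lemma is needed only in Section \ref{sec:conv}. Symmetrizations of this type are known \cite{RS,WS20}; we include the short derivation from \eqref{eq:J}. Put
\[
c=\max_i\sup_X\big(|\beta^i|+\alpha\sqrt{\gamma^{ii}}\big),
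\]
so that $|z^i|\le cz^0$ for all future causal vectors $z$.

\begin{lemma}\label{lem:sym}
There are symmetric matrices $\mathsf S^\mu$ and a vector $\mathbf w$, smooth in $(X,\U)$, such that $\mathsf S^0>0$, $\pm\mathsf S^i\le c\,\mathsf S^0$, and
\[
(\mathsf S^0)^{-1}\mathsf S^i\xi=\F^i_{\U}\,\xi+\mathbf w\,\xi_{B^i}\qquad\text{for all }\xi\in\R^8,
\]
where $\xi_{B^i}$ is the $B^i$ component of $\xi$.
\end{lemma}

\begin{proof}
Put $\F^0=\U$, $B^0=0$, $\mathbf Y=(h-\theta s,u^i,b_i,-u^0)/\theta$ and $\psi=-b_0/\theta$. Up to a term independent of $\U$,
\[
\omega\mathcal J^\mu/\theta^*=-\omega\rho su^\mu-\mathbf Y^*\cdot\F^\mu(\U)-\psi^*B^\mu .
\]
By Theorem \ref{thm:J}, $n\cdot\mathcal J$ is minimal at $\U=\U^*$ for an open set of covectors $n$. Hence each $\mathcal J^\mu$ is critical there. As $\U^*$ is arbitrary, $d(-\omega\rho su^\mu)=\mathbf Y\cdot d\F^\mu+\psi\,dB^\mu$ at fixed $X$. Differentiating this identity shows that the Hessian of $\omega\mathcal J^\mu/\theta^*$ at $\U^*$ is
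\[
\mathsf S^\mu=\mathbf Y_\U^\top\F^\mu_\U+\psi_\U^\top B^\mu_\U .
\]
It is symmetric, and $n_\mu\mathsf S^\mu\ge0$ for positive $n$. By continuity the same holds for $n=c\,dt\pm dx^i$.

The vector $\mathbf Y$ smoothly determines $\theta$, $u$, $b$ and $h-\theta s$, and the map $(p,s)\mapsto(h-\theta s,\theta)$ has determinant $h_ph_{ss}>0$. Thus $\mathsf S^0=\mathbf Y_\U^\top$ is invertible, hence positive definite. Take $\mathbf w=(\mathsf S^0)^{-1}\psi_\U^\top$.
\end{proof}

\subsection{Generalized Lax--Friedrichs splitting in curved spacetime}

From now on assume the CFL condition
\begin{equation}\label{eq:CFL}
3c\lambda<1,\qquad\lambda=\dt/\dx .
\end{equation}
Put $\tau=\dt/2$. For $e\in\{-1,1\}^3$ define a displacement and a covector by
\[
y_e=\big(\tau,\tfrac12\dx\,e\big),\qquad n^e=\tfrac18(dt+\lambda e_i\,dx^i).
\]
By \eqref{eq:CFL} each $n^e$ is positive at every point. Moreover
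\begin{equation}\label{eq:moments}
\sum_en^e=dt,\qquad\sum_en^e_\mu y_e^\nu=\tau\delta^\nu_\mu .
\end{equation}

A state at a point $Y$ is split into eight parts, the $e$-th of which is sent to $Y+y_e$. Let $G_e$ be the matrix $(G_e)^\kappa{}_\nu=\Gamma^\kappa_{\sigma\nu}(Y)y_e^\sigma$. The parts, with all quantities evaluated at $Y$, are
\begin{equation}\label{eq:parts}
\begin{gathered}
D^e=\omega\rho\,n^e\cdot u>0,\qquad B^e=\omega\,n^eM,\\
P^e_\nu=\omega n^e_\mu T^\mu{}_\kappa\big(\delta^\kappa_\nu+(G_e)^\kappa{}_\nu\big)+M_{\nu\kappa}(G_eB^e)^\kappa .
\end{gathered}
\end{equation}
Here $B^e$ is a four-vector. By \eqref{eq:moments}, the last term of $P^e_\nu$ sums over $e$ to $\tau\omega M_{\nu\kappa}\Gamma^\kappa_{\mu\sigma}M^{\mu\sigma}$. This is zero, because $\Gamma$ is symmetric and $M$ is antisymmetric. Hence the parts of one state satisfy
\begin{equation}\label{eq:sum}
\sum_eD^e=D,\qquad\sum_eP^e_\nu=P_\nu+\tau\,\omega T^\mu{}_\kappa\Gamma^\kappa_{\mu\nu}.
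\end{equation}
The splitting therefore produces exactly the source term of \eqref{eq:cov}. The next theorem concerns the sum of the parts that \emph{arrive} at one point.

\begin{theorem}[Generalized LxF splitting]\label{thm:split}
There are constants $C_0\ge0$ and $\Delta_0>0$, depending only on $g$ and $\lambda$, with the following property. Let $\dx\le\Delta_0$, and take arbitrary states at the eight points $Y_e=X-y_e$, with entropies $s_e$ and energies $E_e$. Let $(D^e,B^e,P^e)$ be the $e$-th part of the state at $Y_e$, and assume the DDF condition $\sum_e(B^e)^0=0$. Define
\[
\bar D=\sum_eD^e,\quad(0,\bar\B)=\sum_eB^e,\quad(-\bar H,\bar\m)=\sum_eP^e,\quad\bar S=\sum_eD^es_e,\quad\bar E=\frac18\sum_eE_e .
\]
Then
\begin{equation}\label{eq:split}
\bar H\ge\HH(X;\bar D,\bar\m,\bar\B,\bar S)-C_0\dx^2\bar E .
\end{equation}
If the components of $g$ are constant, then $C_0=0$.
\end{theorem}

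\begin{proof}
By Lemma \ref{lem:param} there is a state at $X$, marked with a star, with $(D^*,\m^*,\B^*,S^*)=(\bar D,\bar\m,\bar\B,\bar S)$. Put $z=u^*/u^{*0}$, so that $|z|\le C$. Write $\omega=\omega(X)$. Then
\begin{equation}\label{eq:goal}
\bar H-\bar m_iz^i=-\sum_eP^e\cdot z,\qquad H^*-\bar m_iz^i=\omega\big(\rho^*h^*-p^*+\tfrac12b^{*2}\big).
\end{equation}
Below, $\mathcal O$ denotes any quantity bounded by $C\dx^2(\bar E+E^*)$. All such bounds follow from \eqref{eq:dom}.

\emph{Step 1: transport to $X$.} Let $\Lambda_e$ be parallel transport from $Y_e$ to $X$ along the coordinate segment. It is an isometry that preserves time orientation, and $\Lambda_e^{\pm1}=I\mp G_e+O(\dx^2)$. Mark with a hat the state $(p_e,s_e,\Lambda_eu_e,\Lambda_eb_e)$ at $X$. The covector $\hat n^e=\omega(Y_e)\,n^e\Lambda_e^{-1}$ is positive, and
\begin{gather}
\rho_e\,\hat n^e\cdot\hat u_e=D^e,\qquad\hat n^e\hat M_e=\Lambda_eB^e,\label{eq:hat1}\\
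-P^e\cdot z=\hat T_{{\rm f},e}(\hat n^e,z)+\Theta[\hat M_e](\hat n^e,z)+(G_eB^e)\cdot(\hat M_ez)+\mathcal O .\label{eq:hat2}
\end{gather}
We have $\omega(Y_e)=\omega(1-\Gamma^\kappa_{\kappa\sigma}y_e^\sigma)+O(\dx^2)$ and $\Gamma(Y_e)=\Gamma(X)+O(\dx)$. So \eqref{eq:moments} gives
\begin{equation}\label{eq:nsum}
\sum_e\hat n^e_\nu=\omega\big(\delta^0_\nu-\tau\Gamma^\kappa_{\kappa\nu}+\tau\Gamma^\kappa_{\kappa\nu}\big)+O(\dx^2),
\qquad\text{hence}\qquad\sum_e\hat n^e\cdot z=\omega+O(\dx^2).
\end{equation}

\emph{Step 2: the fluid terms.} Apply Lemma \ref{lem:fluid}, divide by $u^{*0}$ and sum over $e$. Since $\sum_eD^e(s_e-s^*)=0$ and $\bar D=\omega\rho^*u^{*0}$, equations \eqref{eq:hat1} and \eqref{eq:nsum} give
\begin{equation}\label{eq:fl}
\sum_e\hat T_{{\rm f},e}(\hat n^e,z)\ge\omega(\rho^*h^*-p^*)+\mathcal O .
\end{equation}

\emph{Step 3: the magnetic terms.} Put $N_e=\hat M_e-M^*$. By Lemma \ref{lem:maxwell}(i) and \eqref{eq:hat1},
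\begin{multline*}
\Theta[\hat M_e](\hat n^e,z)+(G_eB^e)\cdot(\hat M_ez)\\
=\Big[\Theta[N_e](\hat n^e,z)+(G_eB^e)\cdot(N_ez)\Big]+B^e\cdot(M^*z)-\tfrac12b^{*2}\,\hat n^e\cdot z+\mathcal O .
\end{multline*}
Because \eqref{eq:CFL} is strict, the $\hat n^e$ range over a compact set of positive covectors. The frames in Lemma \ref{lem:maxwell}(ii) are therefore uniformly equivalent to the coordinate frame, and $\Theta[N_e](\hat n^e,z)\ge|N_ez|^2/C$. By Young's inequality, the bracket is at least $-C|G_eB^e|^2=\mathcal O$.

By the DDF condition, $\sum_e(B^e)^\nu=\omega M^{*0\nu}$ for all four values of $\nu$. Hence
\[
\sum_eB^e\cdot(M^*z)=\omega M^{*0\nu}b^*_\nu/u^{*0}=\omega b^{*2}.
\]
Using \eqref{eq:nsum} once more, we obtain
\begin{equation}\label{eq:mg}
\sum_e\Big(\Theta[\hat M_e](\hat n^e,z)+(G_eB^e)\cdot(\hat M_ez)\Big)\ge\tfrac12\omega b^{*2}+\mathcal O .
\end{equation}

\emph{Step 4: removal of $E^*$.} Equations \eqref{eq:goal}, \eqref{eq:hat2}, \eqref{eq:fl} and \eqref{eq:mg} give $H^*\le\bar H+C\dx^2(\bar E+E^*)$. Since $|P^e|\le CE_e$, it follows that
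\[
\alpha E^*=H^*+\beta^i\bar m_i\le C\bar E+C\dx^2E^* .
\]
Thus $E^*\le C\bar E$ if $\Delta_0$ is small, which proves \eqref{eq:split}. For constant $g$ we have $G_e=0$ and $\Lambda_e=I$, and all error terms vanish.
\end{proof}

\begin{remark}
Without the last term of $P^e$ in \eqref{eq:parts}, Step 3 would leave $-(G_eB^e)\cdot(M^*z)$, which is of order $\dx$. The added term replaces $-M^*z$ by $N_ez$. The dissipation $\Theta[N_e](\hat n^e,z)$ does not control all of $N_e$ when $z$ approaches the light cone, but it does control $N_ez$. This is why $C_0$ is independent of the Lorentz factor and the magnetization. The proof is local and uses only two derivatives of $g$, so it applies, for example, across the horizon in Kerr--Schild coordinates.
\end{remark}

\section{Physical-constraints-preserving schemes}\label{sec:scheme}

Divide $\mathbb T^3$ into cubes of side $\dx$, indexed by $k$, and let $t_n=n\dt$. For a grid function $f$, let $\delta_if$ and $\A_if$ be the difference and the mean of its two values at distance $\dx/2$ in direction $i$. Put $\A=\A_1\A_2\A_3$.

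As usual in CT, $\Q=(D,\m,H)$ is stored at cell centers, and a value $\Bf^i$ is stored on each face normal to direction $i$. The cell state $\U_k$ consists of $\Q_k$ and $B^i=\A_i\Bf^i$. Our schemes have the form
\begin{equation}\label{eq:CT}
\begin{aligned}
\Q^{n+1}_k&=\Q^n_k-\lambda\sum_i(\delta_i\hat\F^i)_k+\dt\,\hat\Sg_k+(0,\mathbf 0,\hat r_k),\\
\Bf^{i,n+1}&=\Bf^{i,n}-\lambda\sum_{j\ne i}\delta_j\hat M^{ji}.
\end{aligned}
\end{equation}
The fluxes $\hat\F^i$ live on faces, the electromotive forces $\hat M^{ji}=-\hat M^{ij}$ live on edges, and the source $\hat\Sg$ has no mass component. Every such update preserves the DDF condition
\begin{equation}\label{eq:DDF}
\delta_1\Bf^1+\delta_2\Bf^2+\delta_3\Bf^3=0 .
\end{equation}
We first show why a remainder $\hat r$ is allowed.

\begin{prop}\label{prop:no}
Consider an ideal gas in the metric $-\alpha(x)^2dt^2+|dx|^2$. Suppose that $\alpha$ is smallest, among the cell centers, at a center $x_k$ with $\nabla\alpha(x_k)\ne0$. Then for any fixed $\dt>0$, no choice of fluxes makes \eqref{eq:CT} PCP with $\hat r=0$ and the source evaluated at $\U^n$.
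\end{prop}

\begin{proof}
Here $H=\alpha E$, the energy source vanishes, and the momentum source is $-E\nabla\alpha$. Admissible states satisfy $E>\sqrt{D^2+|\m|^2}$ by \cite[Lemma 2.1]{WT18}. If the new states are admissible, then summation over the cells gives
\[
\sum H^n=\sum H^{n+1}>\alpha(x_k)\Big(\big(\textstyle\sum D^n\big)^2+\big|\sum\m^{n+1}\big|^2\Big)^{1/2}.
\]
Take data at rest with $\B=0$ and $D_k=1$, and let the other densities and all ratios $p/\rho$ tend to zero. In the limit, $1\ge(1+\dt^2|\nabla\alpha(x_k)|^2)^{1/2}$, which is false.
\end{proof}

Fix $\varepsilon\in[0,1]$. Besides $\U$, each cell carries a scalar $\eta$, which is the numerical specific entropy and equals $s$ initially. Write $\Z=(\U,D\eta)$ and
\[
\K(X)=\big\{\Z:\ D>0,\ H\ge\HH\big(X;D,\m,\B,D\eta-\varepsilon(1+t)D\big)\big\}.
\]
By Theorem \ref{thm:convex} this set is convex, and $\Z\in\K(X)$ if and only if $\U\in\G(X)$ and $s\ge\eta-\varepsilon(1+t)$.

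\subsection{First-order accurate scheme}

The scheme consists of two \emph{half steps} of length $\tau$. The first goes from the cell centers to the vertices, which are the centers of the dual mesh, and the second goes back. In a half step each old state is split by \eqref{eq:parts}. At each new point $X=(t,x)$ we set, in the notation of Theorem \ref{thm:split},
\begin{equation}\label{eq:half}
\begin{gathered}
D=\bar D,\qquad\m=\bar\m,\qquad D\eta=\sum_eD^e\eta_e,\qquad H=\bar H+r,\\
r=\max\Big\{0,\ \HH\big(X;\bar D,\bar\m,\bar\B,\bar D\eta-\varepsilon(1+t)\bar D\big)-\bar H\Big\}.
\end{gathered}
\end{equation}
The new face values are
\begin{equation}\label{eq:halfB}
\Bf^i_{\rm new}=\A\Bf^i-\frac\lambda2\sum_{j\ne i}\delta_j\A_l(\omega M^{ji}),\qquad\{i,j,l\}=\{1,2,3\}.
\end{equation}
The definition of $r$ enforces admissibility. The substance of the next theorem is that $r$ is small for all data.

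\begin{theorem}\label{thm:first}
Assume \eqref{eq:CFL} and $\dx\le\Delta_0$. If the old values lie in $\K$ and satisfy \eqref{eq:DDF}, then so do the new ones. Moreover
\begin{equation}\label{eq:r}
0\le r\le\max\big\{0,\ C_0\dx^2\bar E-\varepsilon\tau\,\omega\rho\theta\big\},
\end{equation}
where $\omega\rho\theta$ is evaluated at the new state.
\end{theorem}

\begin{proof}
The update \eqref{eq:halfB} preserves \eqref{eq:DDF} because $M$ is antisymmetric. Writing out the sums of the arriving parts gives
\[
\sum_e(B^e)^0=\frac\lambda2\A\sum_j\delta_j\Bf^j=0,\qquad
\bar B^i=\A B^i-\frac\lambda2\sum_{j\ne i}\delta_j\A_i\A_l(\omega M^{ji})=\A_i\Bf^i_{\rm new}.
\]
So the new cell field is $\bar\B$, the new $\Z$ lies in $\K(X)$, and Theorem \ref{thm:split} applies.

Suppose that $r>0$. Then the new state has $S=\bar D(\eta-\varepsilon(1+t))$. Since $s_e\ge\eta_e-\varepsilon(1+t-\tau)$, we have $\bar S-S\ge\varepsilon\tau\bar D$. Theorems \ref{thm:split} and \ref{thm:convex} now give
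\[
\bar H+C_0\dx^2\bar E\ge\HH(X;\bar D,\bar\m,\bar\B,\bar S)\ge H+\frac\theta{u^0}(\bar S-S)\ge\bar H+r+\varepsilon\tau\omega\rho\theta .\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{eq:r}, $r=0$ for a constant metric. For a general metric and $\varepsilon=\dx^{1/3}$, $r=0$ wherever $\rho\theta\ge C\dx^{2/3}\bar E$, whether or not there is a shock. One could also take $r=C_0\dx^2\bar E$ everywhere. This is an $O(\dx)$ change of the source term, and it makes the first-order scheme PCP without any test of the state.

The order $\dx^2$ is optimal for this half step. In the metric of Proposition \ref{prop:no}, let $x_k$ instead be a nondegenerate minimum of $\alpha$, and take the same data. The mass moves to vertices where $\alpha\ge\alpha(x_k)+\dx^2/C$. Since $H>\alpha D$, this forces $\sum r\ge\dx^2/C$ in the limit.
\end{remark}

A superscript $L$ marks the result of two half steps. We call a numerical flux, electromotive force or source \emph{consistent} if it tends to the exact one whenever $\dx\to0$, the grid point tends to some $X$, and all values in a stencil of fixed size tend to those of one state at $X$ (with $\eta\to s$).

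\begin{lemma}\label{lem:form}
Two half steps have the form \eqref{eq:CT} with consistent local $\hat\F^{i,L}$, $\hat M^{ji,L}$, $\hat\Sg^L$, where
\[
\hat\Sg^L=\tfrac12\big(\Sg^n+\A\Sg^{n+1/2}\big),\qquad\hat r=\A r^{n+1/2}+r^{n+1}.
\]
For every concave nondecreasing $\varphi:\R\to\R$, there is a local flux $\hat q^{i,L}$, consistent with $\omega\rho u^i\varphi(s)$, such that
\[
(D\varphi(\eta))^L\ge(D\varphi(\eta))^n-\lambda\sum_i\delta_i\hat q^{i,L}.
\]
\end{lemma}

\begin{proof}
Fix a vertex $x$. For each of the eight cells $k$ around it, let $\Q^{k\to x}$ and $\Q^{x\to k}$ be the parts sent in the first and in the second half step. By \eqref{eq:sum}, the eight vectors
\[
\phi_{x,k}=\Q^{x\to k}-\Q^{k\to x}-\tfrac18\big(\tau\Sg_x+(0,\mathbf 0,r_x)\big)
\]
sum to zero, and
\[
\Q^L_k=\Q^n_k+\sum_x\phi_{x,k}+\dt\,\hat\Sg^L_k+(0,\mathbf 0,\hat r_k).
\]
Join two of the eight cells, $k'\sim k$, if they share a face. This graph is connected, so $\sum_{k'\sim k}(\psi_k-\psi_{k'})=\phi_{x,k}$ has a solution, unique up to a constant. On the face from $k'$ to $k$ in direction $+i$, define $\lambda\hat\F^{i,L}$ as the sum of $\psi_k-\psi_{k'}$ over its four vertices. This gives the first equation of \eqref{eq:CT}.

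In the limit that defines consistency, the cell at $x+\frac12\dx\,e$ has $\phi_{x,k}=\frac\lambda4e_i\F^i$, and so $\psi_k=\frac\lambda8e_i\F^i$. Each vertex then contributes $\frac\lambda4\F^i$, as required.

For the entropy apply the same construction to the parts $D^e\varphi(\eta)$. By Jensen's inequality, $D\varphi(\eta)$ at a new point is at least the sum of the arriving parts. The nonnegative excess plays the role of $r$.

For the magnetic field, $\A_j^2=1+\delta_j^2/4$ gives $\A^2-1=\sum_j\delta_jL_j$, with $L_1=\delta_1/4$, $L_2=\A_1^2\delta_2/4$ and $L_3=\A_1^2\A_2^2\delta_3/4$. By \eqref{eq:DDF}, $(\A^2-1)\Bf^i=\sum_j\delta_j(L_j\Bf^i-L_i\Bf^j)$. Applying \eqref{eq:halfB} twice therefore gives \eqref{eq:CT} with
\[
\hat M^{ji,L}=\tfrac12\A_l\big[\A(\omega M^{ji})^n+(\omega M^{ji})^{n+1/2}\big]-\lambda^{-1}\big(L_j\Bf^{i,n}-L_i\Bf^{j,n}\big),
\]
which is antisymmetric and consistent.
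\end{proof}

\subsection{High-order accurate schemes}

A \emph{target} is any rule that supplies fluxes $\hat\F^{i,\star}$, electromotive forces $\hat M^{ji,\star}$ and sources $\hat\Sg^\star$ for one step of \eqref{eq:CT}. A typical target is a full Runge--Kutta step of a high-order CT scheme. Wherever its evaluation would require an inadmissible state, the first-order quantity is used instead. The PCP scheme has three steps.

\medskip\noindent{\bf Step (i)}: Compute $\Z^L$ and the first-order quantities of Lemma \ref{lem:form}.

\medskip\noindent{\bf Step (ii)}: Call each face, edge and cell a \emph{site}. Replacing the first-order quantity at a site $\ell$ by the target quantity changes $\Z_k$ by a vector $\Delta\Z_{k\ell}$. Its $D\eta$ component is defined to be zero unless $\ell$ is a face. For a face, it is the $D$ component times the value of $\eta^L$ in the cell that loses mass. Each cell is affected by $19$ sites: its six faces, its twelve edges and itself.

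Let $\chi_\ell$ be the largest $\chi\in[0,1]$ such that, for every cell $k$ affected by $\ell$,
\begin{equation}\label{eq:lim}
\Z^L_k+19\chi\,\Delta\Z_{k\ell}\ \text{ lies in }\K(t_{n+1},x_k)\text{ and has mass component at least }\tfrac12D^L_k .
\end{equation}
If $\ell$ is the cell $k$, require also $\chi|\Delta\Z_{k\ell}|\le\dt\,E_k^L$. These conditions define a closed interval containing $0$. Now perform \eqref{eq:CT}, using at each site $(1-\chi_\ell)$ times the first-order quantity plus $\chi_\ell$ times the target quantity, and the same $\hat r$. The result is
\[
(\U^{n+1}_k,\ D^{n+1}_k\tilde\eta_k)=\Z_k^L+\sum_\ell\chi_\ell\,\Delta\Z_{k\ell}.
\]

\noindent{\bf Step (iii)}: Set $\eta^{n+1}_k=\max\{\tilde\eta_k,\ s^{n+1}_k+\varepsilon t_{n+1}\}$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:CFL}, and let $\dx\le\Delta_0$, where $\Delta_0>0$ depends only on $g$ and $\lambda$. Let the initial cell states be admissible and satisfy \eqref{eq:DDF}, and let $\eta^0=s^0$. Then for every target, every $\varepsilon\in[0,1]$ and all $t_n\le t_{\rm f}$, the following hold.
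\begin{enumerate}
\item[(i)] $\U^n_k\in\G(t_n,x_k)$ for all $k$, and \eqref{eq:DDF} holds.
\item[(ii)] The scheme has the form \eqref{eq:CT}, with $\hat r$ given by Lemma \ref{lem:form} and \eqref{eq:r}. With $C$ independent of the data, the EOS, the target and $\varepsilon$,
\[
\sum_kE^n_k\le C\sum_kE^0_k,\qquad\sum_{\text{\rm all steps}}\ \sum_k\hat r_k\le C\dx\sum_kE^0_k .
\]
\item[(iii)] One has $\varepsilon t_n\le\eta^n_k-s^n_k\le\varepsilon(1+t_n)$. The value $\eta^{n+1}_k$ is at least the minimum of $\eta^n$ over the $5\times5\times5$ block around $k$. For every concave nondecreasing $\varphi$ there is a local flux $\hat q^i$ with
\begin{equation}\label{eq:ent}
(D\varphi(\eta))^{n+1}_k\ge(D\varphi(\eta))^n_k-\lambda\sum_i(\delta_i\hat q^i)_k .
\end{equation}
\end{enumerate}
In particular $s^n_k\ge\min s^0-\varepsilon(1+t_n)$, and $\eta=s$ if $\varepsilon=0$.
\end{theorem}

\begin{proof}
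(i) We show by induction that $\Z^n\in\K$, which is clear for $n=0$. By Theorem \ref{thm:first}, $\Z^L\in\K$. The result of Step (ii) is the mean of the $19$ vectors $\Z_k^L+19\chi_\ell\Delta\Z_{k\ell}$, so it lies in the convex set $\K$. Step (iii) does not change $\U$, and it keeps $s\ge\eta-\varepsilon(1+t)$. The DDF condition is preserved by \eqref{eq:CT}.

(ii) Recall that $E=-P\cdot\mathsf n$. In a half step, each part satisfies $|P^e|\le CE$, and $\mathsf n$ changes by $O(\dx)$ from sender to receiver. By \eqref{eq:sum} and \eqref{eq:r}, the sum of the energies grows at most by a factor $1+C\dx$.

In Step (ii), edges do not change $P$, and a cell site changes $E_k$ by at most $C\dt E^L_k$. Suppose that a face moves the four-momentum $\pi$ from $k$ to $k'$. By \eqref{eq:lim}, $P_k^L-19\pi$ and $P^L_{k'}+19\pi$ belong to admissible states. Applying \eqref{eq:dom} to both gives
\[
|P_k^L-19\pi|+|P^L_{k'}+19\pi|\le C\big(E_k^L+E_{k'}^L+19\,\pi\cdot(\mathsf n_k-\mathsf n_{k'})\big).
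\]
Since $|\mathsf n_k-\mathsf n_{k'}|\le C\dx$, after decreasing $\Delta_0$ we get
\begin{equation}\label{eq:pi}
|\pi|\le C(E_k^L+E^L_{k'}).
\end{equation}
This face changes the total energy by $\pi\cdot(\mathsf n_k-\mathsf n_{k'})$, which is at most $C\dx(E_k^L+E_{k'}^L)$. Hence $\sum E^{n+1}\le(1+C\dt)\sum E^n$, which proves the first bound. The second follows by summing \eqref{eq:r} over the $O(1/\dx)$ steps.

(iii) The bounds on $\eta-s$ follow from Step (iii) and from $\Z\in\K$. In a half step, the new $\eta$ is a convex combination of eight old values. In Step (ii), a cell loses at most $D_k^L/38$ through each face. So $\tilde\eta_k$ is a convex combination of $\eta_k^L$ and of its values in the face neighbors, weighted by the retained and the received masses. Step (iii) only increases $\eta$. This proves the minimum principle.

Jensen's inequality for the same convex combination, together with Lemma \ref{lem:form}, gives \eqref{eq:ent}. The flux $\hat q^i$ is $\hat q^{i,L}$ plus the accepted correction of the mass flux times $\varphi(\eta^L)$ in the cell that loses mass.
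\end{proof}

\begin{remark}
Theorem \ref{thm:main} remains true for any smaller values $\chi_\ell\ge0$, so \eqref{eq:lim} need not be solved exactly. If $g$ is independent of a spatial coordinate $x^i$, then $\hat\Sg^L$ has no $m_i$ component. If the same holds for the target, the total of $m_i$ is conserved exactly. An example is the angular momentum in an axisymmetric spacetime. Likewise, the total of $H$ in a stationary spacetime changes only by $\hat r$.
\end{remark}

\section{Convergence of the schemes}\label{sec:conv}

In this section $\lambda$ is fixed and $\dx\to0$. Constants may also depend on the EOS, the target and the solution.

\subsection{Weak solutions}

The following result of Lax--Wendroff type shows that neither the limiter nor the remainder alters the jump conditions.

\begin{theorem}\label{thm:LW}
Let the target be consistent, and let $\varepsilon\to0$ as $\dx\to0$. Suppose that the pairs $(X,\U^n_k)$ stay in a compact subset of $\{(X,\U):\U\in\G(X)\}$ and that the face values are bounded. Suppose also that the piecewise constant cell and face values converge in $L^1$ to $\U$ and $B^i$. Then $\U$ is a weak solution of \eqref{eq:bal}, and $\partial_\mu(\omega\rho\varphi(s)u^\mu)\ge0$ in distributions for every concave nondecreasing $\varphi$.
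\end{theorem}

\begin{proof}
The energies and the values of $\eta$ are bounded after each half step. So the first-order quantities are bounded, by \eqref{eq:dom}. The accepted corrections are bounded as well. For mass this follows from \eqref{eq:lim}, for $P$ from \eqref{eq:pi}, and for sources from the extra condition in Step (ii). For edges it follows from \eqref{eq:lim} and $|\B|^2\le CE$.

Translations are continuous in $L^1$. Hence, along a subsequence and for almost every $X$, all values in a stencil of fixed size around $X$ tend to those of $\U(X)$, and $\eta\to s$. At such points the first-order and the target quantities both tend to the exact ones. So do their convex combinations and $\hat q^i$. Also $\hat r/\dt=O(\dx)$. Multiply \eqref{eq:CT}, \eqref{eq:DDF} and \eqref{eq:ent} by a test function, sum by parts, and use dominated convergence.
\end{proof}

\subsection{Smooth solutions}

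Fix an integer $q\ge4$. Choose operators $K_i$ and $J_i$, each equal to $\A_i$ times a polynomial in $\delta_i^2$, such that on smooth functions
\[
\dx^{-1}\delta_iK_i=\partial_i+O(\dx^q),\qquad\Phi_i:=J_iK_i=1+O(\dx^q).
\]
They are obtained by truncating the expansions of $\xi/\sin\xi$ and $(2/\xi)\tan(\xi/2)$ in powers of $\sin^2(\xi/2)$. Put $\Phi=\Phi_1\Phi_2\Phi_3$ and $\mathcal D_i=\dx^{-1}\Phi\delta_iK_i$. The operator $\mathcal D_i$ is skew-symmetric. Let $d$ be the maximum modulus of the symbols of the operators $\dx\,\mathcal D_i$.

From the unknowns $\mathsf U=(\Q,\Bf)$ we reconstruct point values $\V=\mathcal R\mathsf U$ at the cell centers by
\[
\V_{\Q}=\Phi\Q,\qquad V_{B^i}=J_i\Phi_j\Phi_l\Bf^i,\qquad\{i,j,l\}=\{1,2,3\}.
\]
Let $\mathsf U'=\mathcal M(t,\V)$ be the semidiscrete CT scheme with
\[
\hat\F^i=K_i\F^i_{\Q}(\V),\qquad\hat M^{ji}=K_iK_j\big(\omega M^{ji}(\V)\big),\qquad\hat\Sg=\Sg_{\Q}(\V),
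\]
where the subscript $\Q$ selects the nonmagnetic components. This is a central finite difference CT scheme, similar in layout to \cite{ECHO}. The reconstruction is chosen so that all eight components see the same difference operators:
\begin{equation}\label{eq:comm}
\mathcal L(t,\V):=\mathcal R\mathcal M(t,\V)=-\sum_i\mathcal D_i\F^i(\V)+\Phi\Sg(\V),\qquad
\sum_i\mathcal D_iV_{B^i}=\frac{\Phi^2}{\dx}\sum_i\delta_i\Bf^i .
\end{equation}

The target is one step of an explicit Runge--Kutta method of order $q$, with nodes in $[0,1]$, applied to this system. We require that its stability polynomial satisfy $|R(\mathrm iy)|\le1$ for $|y|\le y_0$, for some $y_0>0$. The classical fourth-order method qualifies. So does the extrapolated Euler method \cite[Section II.9]{HNW} with step numbers $1,\dots,q$, whenever $4$ divides $q$. Indeed $R$ is then the Taylor polynomial of the exponential of degree $q$, and
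\[
|R(\mathrm iy)|^2=1-\frac{2(q+1)}{(q+2)!}y^{q+2}+O(y^{q+4}).
\]
Thus arbitrarily large $q$ are available.

For a smooth field $\U$, let $\Pi\U$ consist of the point values of $\Q$ and the face averages of $K_1K_2K_3B^i$. If $\partial_iB^i=0$, then $\Pi\U$ satisfies \eqref{eq:DDF} by the divergence theorem. Averaging over an interval of length $\dx$ in direction $j$ inverts $K_j$ up to $O(\dx^q)$. So the face values equal $K_iB^i+O(\dx^q)$, and $\mathcal R\Pi\U=\U+O(\dx^q)$. All these operators act on functions on $\mathbb T^3$, and the estimates hold with all derivatives.

\begin{theorem}\label{thm:order}
Let $\U$ be a smooth admissible solution of \eqref{eq:bal} on $[0,t_{\rm f}]\times\mathbb T^3$. Run the PCP scheme with the target above, $\varepsilon=\dx^{1/3}$, $\mathsf U^0=\Pi\U(0)$, and
\[
3c\lambda<\min\{1,\ y_0/d\}.
\]
Then for small $\dx$ all $\chi_\ell$ equal $1$, all remainders vanish, and
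\[
\max_{t_n\le t_{\rm f}}\Big(\dx^3\sum_k\big|(\mathcal R\mathsf U^n)_k-\U(t_n,x_k)\big|^2\Big)^{1/2}\le C\dx^q .
\]
\end{theorem}

\begin{proof}
We first analyze the target without limiter, and then show that the PCP scheme reproduces it. Let $\|\cdot\|$ be the discrete $L^2$ norm in the statement.

\emph{Step 1: local error.} Write \eqref{eq:bal} as $\partial_t\U=\mathcal N(t,\U)$. Apply one Runge--Kutta step to this equation, in the space of smooth periodic functions, starting from $\U(t_n)$. By Taylor expansion and the order conditions, the error is $O(\dt^{q+1})$. On smooth functions, $\mathcal L=\mathcal N+O(\dx^q)$ and $\mathcal M=\Pi\mathcal N+O(\dx^q)$. So the reconstructed stages $\tilde\V^{(a)}$ of the target started from $\Pi\U(t_n)$ differ from the stages of that step by $O(\dx^q)$, with all derivatives. It follows that the target maps $\Pi\U(t_n)$ to $\Pi\U(t_{n+1})+O(\dx^{q+1})$. Also $\tilde\V^{(a)}=\U(t_n)+O(\dx)$.

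\emph{Step 2: stability.} Let $\mathbf e^n=\mathcal R\mathsf U^n-\mathcal R\Pi\U(t_n)$, and assume inductively that $\|\mathbf e^n\|_\infty\le\dx$. Let $\V^{(a)}$ be the reconstructed stages started from $\mathsf U^n$, and put $\mathbf e^{(a)}=\V^{(a)}-\tilde\V^{(a)}$. The map $\dt\,\mathcal L$ is uniformly Lipschitz near $\U(t_n)$. Hence all stages are admissible, and $\mathbf e^{(a)}$ is bounded by a constant times $\mathbf e^n$ in both norms. By \eqref{eq:comm}, $\sum_i\mathcal D_ie^{(a)}_{B^i}=0$.

Evaluate $\F^i_\U$ and the quantities of Lemma \ref{lem:sym} at $(t_n,x,\U(t_n,x))$. Then
\[
\F^i(\V^{(a)})-\F^i(\tilde\V^{(a)})=\F^i_\U\mathbf e^{(a)}+O(\dx|\mathbf e^{(a)}|).
\]
Commutators of $\mathcal D_i$ with Lipschitz functions are bounded uniformly in $\dx$. In particular, $\|\sum_i\mathcal D_i(\mathbf we^{(a)}_{B^i})\|\le C\|\mathbf e^n\|$. Lemma \ref{lem:sym} therefore gives
\[
\big\|\mathcal L(\V^{(a)})-\mathcal L(\tilde\V^{(a)})-\mathsf L\mathbf e^{(a)}\big\|\le C\|\mathbf e^n\|,\qquad
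\mathsf L=-\tfrac12(\mathsf S^0)^{-1}\sum_i(\mathsf S^i\mathcal D_i+\mathcal D_i\mathsf S^i).
\]
The operator $\mathsf L$ is skew-adjoint for the norm $\|\mathbf e\|_n=\|(\mathsf S^0)^{1/2}\mathbf e\|$. Since $\pm\mathsf S^i\le c\,\mathsf S^0$, we have $\|\dt\,\mathsf L\|_n\le3cd\lambda+C\dt\le y_0$ for small $\dx$. By the spectral theorem, $\|R(\dt\,\mathsf L)\|_n\le1$.

Going through the stages and using Step 1, we get
\[
\|\mathbf e^{n+1}-R(\dt\,\mathsf L)\mathbf e^n\|\le C\dt\big(\|\mathbf e^n\|+\dx^q\big).
\]
As $\mathsf S^0$ is Lipschitz in time, $\|\mathbf e^{n+1}\|_{n+1}\le(1+C\dt)\|\mathbf e^n\|_n+C\dt\dx^q$. Since $\mathbf e^0=0$, Gronwall's lemma gives $\|\mathbf e^{n+1}\|\le C\dx^q$. Then $\|\mathbf e^{n+1}\|_\infty\le C\dx^{q-3/2}\le\dx$, which closes the induction.

In one step, $\mathsf U^n-\Pi\U(t_n)$ changes by at most $C\|\mathbf e^n\|_\infty+C\dx^{q+1}$ in the maximum norm. It is therefore $O(\dx^{q-5/2})$ on the whole time interval. The cell and face values of $\Pi\U$ are second-order accurate point values. Since $q\ge4$,
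\begin{equation}\label{eq:close}
\text{all cell and face values differ from the exact point values by }O(\dx^{3/2}).
\end{equation}

\emph{Step 3: the limiter is inactive.} Suppose that the PCP scheme agrees with the target up to $t_n$, and that $\eta^n=s^n+\varepsilon t_n$. This holds for $n=0$. Smooth solutions satisfy $\partial_\mu(\omega\rho su^\mu)=0$; see \cite{Anile}. By \eqref{eq:moments}, \eqref{eq:cov} and Taylor expansion, a half step without $r$ maps exact values of $(\U,Ds)$ and of the face fields to exact values up to $O(\dx^2)$. It is also uniformly Lipschitz near the solution.

So by \eqref{eq:close}, each of the two half steps produces, before $r$ is added, a state and a value of $\eta-\varepsilon t_n$ within $O(\dx^{3/2})$ of the exact $\U$ and $s$. Therefore
\[
s-\eta+\varepsilon(1+t)\ge\varepsilon-C\dx^{3/2}\ge\varepsilon/2 .
\]
Hence $r=0$, and $\K$ contains the ball of radius $\varepsilon/C$ around $\Z_k^L$.

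The first-order and the target quantities all differ from the exact fluxes, electromotive forces and sources by $O(\dx)$. Thus $\Delta\Z_{k\ell}=O(\dx)$ for faces and edges, and $\Delta\Z_{k\ell}=O(\dx\dt)$ for cells. Since $\dx/\varepsilon\to0$, all $\chi_\ell$ equal $1$, and $\mathsf U^{n+1}$ is the target value.

Finally, the mass corrections and the differences of neighboring values of $\eta^L$ are both $O(\dx)$. So $\tilde\eta=\eta^L+O(\dx^2)=s^{n+1}+\varepsilon t_n+O(\dx^{3/2})$. This is less than $s^{n+1}+\varepsilon t_{n+1}$, because $\varepsilon\dt=\lambda\dx^{4/3}$. Step (iii) of the scheme thus gives $\eta^{n+1}=s^{n+1}+\varepsilon t_{n+1}$, which completes the induction.
\end{proof}

\section{Conclusions}\label{sec:con}

We have shown that for GRMHD the physical constraints, the CT form with its exact divergence constraint, discrete entropy inequalities and an arbitrary order of convergence can be achieved by one explicit scheme. Its time step is restricted only by the metric and the chosen order. Curvature costs a remainder in the energy equation. This remainder is $O(\dx)$ in total for all data, and it is absent for smooth solutions on fine meshes. The analysis rests on the covariant inequality \eqref{eq:J} and on the splitting property of Theorem \ref{thm:split}.

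The results concern a prescribed metric and a uniform periodic mesh in otherwise arbitrary coordinates. Admissibility is guaranteed for the cell states. The entropy statements hold exactly for $s$ when $\varepsilon=0$, whereas high order is proved for $\varepsilon=\dx^{1/3}$. Boundaries, mesh refinement, the coupling to the Einstein equations and numerical tests of the resolution at shocks remain to be studied.

\end{document}
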